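\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}

\title{Uniqueness up to translation in inverse scattering\\ from differential cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a scatterer in $\R^3$ from the modulus of its far field pattern. The incident fields are single plane waves, the wave numbers fill an arbitrary interval, and no reference object is present. Such data cannot detect a translation of the scatterer. We prove that this is the only ambiguity for every real bounded compactly supported perturbation of the refractive index, and for every sound-soft or sound-hard obstacle. The same holds for exponentially decaying real potentials with finite nonzero scattering length. For sound-soft obstacles that are small compared with the wavelength, one wave number suffices. The proofs continue the data analytically in the wave number and in the directions, and then recover the missing phase from conservation of energy.
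\end{abstract}

\section{Introduction}

This paper concerns the identification of a scatterer from the intensity of the waves that it sends to infinity. In optics, in X-ray and electron diffraction, and in quantum collision experiments, detectors register the differential cross section, that is, the squared modulus of the scattering amplitude. The phase is lost. The classical uniqueness theorems of inverse scattering \cite{CK} all start from the complex amplitude.

A translation of the scatterer changes only the phase, so the position cannot be found from cross sections. Whether anything else is lost is an old question, both for potentials \cite[Ch.~X]{CS} and for obstacles \cite{KR}. In the Born approximation much is lost. There the data give only $|\hat q|$, where $q$ is the contrast, and they do not distinguish $f*g$ from $f*g(-\,\cdot)$. We will show that the exact problem has no such ambiguity.

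Let $\Sp$ be the unit sphere in $\R^3$, let $\langle\,\cdot\,\rangle$ denote the mean value over $\omega\in\Sp$, and let $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. The dot product on $\C^3$ is bilinear. For $k>0$ and $\theta\in\Sp$, the total field $u$ is the sum of $e^{ik\theta\cdot x}$ and an outgoing wave,
\[
u(x)=e^{ik\theta\cdot x}+A(\theta',\theta,k)\frac{e^{ik|x|}}{|x|}+o(|x|^{-1}),\qquad \theta'=x/|x|.
\]
The function $A$ is the scattering amplitude. Our data are
\begin{equation}\label{data}
|A(\theta',\theta,k)|\quad\text{for }(\theta',\theta)\in\Gamma,\quad K_*<k<K,
\end{equation}
where $\Gamma$ is any nonempty open subset of $\Sp\times\Sp$ and $0\le K_*<K$. Translating the scatterer by $b\in\R^3$ multiplies $A$ by $e^{ik(\theta-\theta')\cdot b}$.

The first main result concerns an inhomogeneous medium,
\begin{equation}\label{medium}
\Delta u+k^2(1+q)u=0\quad\text{in }\R^3.
\end{equation}

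\begin{theorem}\label{thm1}
Let $q_1,q_2\in L^\infty(\R^3)$ be real valued and compactly supported. If they have the same data \eqref{data}, then $q_2=q_1(\,\cdot-b)$ for some $b\in\R^3$.
\end{theorem}

No smallness, sign, smoothness or genericity condition is imposed on either contrast.

The second result concerns obstacles. By an obstacle we mean a nonempty bounded open set $D$ with $C^2$ boundary such that $\R^3\setminus\bar D$ is connected. It may have several components. The field solves $\Delta u+k^2u=0$ outside $\bar D$, with either $u=0$ on $\partial D$ (sound-soft) or $\partial_\nu u=0$ on $\partial D$ (sound-hard). Here $\nu$ is the unit outer normal.

\begin{theorem}\label{thm2}
Let each of the obstacles $D_1,D_2$ be sound-soft or sound-hard.

{\rm (a)} If they have the same data \eqref{data}, then they are of the same type and $D_2=D_1+b$ for some $b\in\R^3$.

{\rm (b)} There is an absolute constant $c_0>0$ with the following property. If both are sound-soft, and $|A_1|=|A_2|$ on $\Gamma$ at one wave number $k$ with $k\diam D_j\le c_0$ for $j=1,2$, then $D_2$ is a translate of $D_1$.
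\end{theorem}

The third result concerns the Schr\"odinger equation $-\Delta u+Vu=k^2u$, where
\begin{equation}\label{decay}
V\text{ is real valued and }|V(x)|\le Ce^{-\gamma|x|}\text{ for some }\gamma>0.
\end{equation}
If zero is neither an eigenvalue nor a resonance, then $A$ tends uniformly to a real constant $-a$ as $k\to0$. The number $a$ is the scattering length.

\begin{theorem}\label{thm3}
Let $V_1,V_2$ satisfy \eqref{decay}. Assume that zero is neither an eigenvalue nor a resonance for $V_1$, and that the scattering length of $V_1$ is not zero. If $V_1$ and $V_2$ have the same data \eqref{data}, then $V_2=V_1(\,\cdot-b)$ for some $b\in\R^3$.
\end{theorem}

The hypothesis holds, for example, for every nonzero $V_1\ge0$. Bound states are allowed, and nothing beyond \eqref{decay} is asked of $V_2$.

The translation invariance of phaseless obstacle data was pointed out by Kress and Rundell \cite{KR}, who reconstructed shapes numerically. Majda \cite{Mj} recovered smooth strictly convex obstacles from high frequency asymptotics, and Liu and Zhang \cite{LZ} treated small sound-soft balls. For general scatterers, the uniqueness theorems known to us use a different experiment. Klibanov \cite{Kl} measures near field intensities generated by point sources. Novikov \cite{No} adds known background scatterers. Xu, Zhang and Zhang \cite{XZZ} send in superpositions of two plane waves, and Zhang and Guo \cite{ZG} combine superpositions with a reference ball. To our knowledge, uniqueness up to translation from the data \eqref{data} alone was open for general media, obstacles and potentials, even when all directions and all wave numbers are used.

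The use of unitarity to find the phase is due to Newton \cite{Ne} and Martin \cite{Ma}. They considered rotation invariant amplitudes at one energy, under a smallness condition. Crichton's example \cite{Cr} shows that some condition is needed. Analyticity in the energy was combined with unitarity, again for rotation invariant amplitudes, by Bessis and Martin \cite{BM}. Without symmetry the phase has a part that is antisymmetric in $(\theta',\theta)$. This part drops out of the unitarity relation to leading order, and it contains the ambiguities of the Born approximation. Determining it is the main point of this paper.

Following the work of Isakov and Wang \cite{IW} on electromagnetic inverse source problems, we continue the data analytically from an interval of wave numbers. Here the missing datum is the phase, and we recover it from the optical theorem. We continue the data to $k=0$ and also to complex directions, where plane waves become the harmonic exponentials of Calder\'on \cite{Ca}. For a medium, the first odd power of $k$ in the cross section then yields triple products of values of $\hat q$. It is familiar from optics that the full triple product, or bispectrum, determines a function up to translation \cite{BLW}. Low frequency expansions reached from a band were recently applied to phased backscattering data in \cite{GL}.

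The paper is arranged as follows. Section~\ref{sec2} contains the continuation of the data and a phase recovery lemma for nearly constant amplitudes. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4} and \ref{sec5}. Section~\ref{sec6} describes what remains open.

\section{Analytic continuation and unitarity}\label{sec2}

Let $R_0(k)$ be the operator with kernel $e^{ik|x-y|}/(4\pi|x-y|)$, and let $e_\zeta(x)=e^{i\zeta\cdot x}$. For a potential, put $v=|V|^{1/2}$, $w=v\operatorname{sgn}V$ and $L(k)=wR_0(k)v$. Then
\begin{equation}\label{AV}
A(\theta',\theta,k)=-\frac1{4\pi}\int v\,e_{-k\theta'}\,(I+L(k))^{-1}(w\,e_{k\theta})\,dx .
\end{equation}
Under \eqref{decay}, $L(k)$ is a holomorphic family of compact operators on $L^2(\R^3)$ for $\Im k>-\gamma/2$. We will use two standard facts \cite{Ag,Ka}: $I+L(k)$ is invertible for real $k\ne0$, and
\begin{equation}\label{agmon}
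\|L(k)\|\le C/k\quad\text{for }k\ge1 .
\end{equation}

\begin{lemma}\label{lem21}
In each of the three settings, $A$ is real analytic on $\Sp\times\Sp\times(0,\infty)$. Hence two scatterers with the same data \eqref{data} satisfy
\begin{equation}\label{all}
|A_1|=|A_2|\quad\text{on }\Sp\times\Sp\times(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
For potentials, analyticity follows from \eqref{AV}. For media we use the Lippmann--Schwinger equation, and for obstacles the combined layer equations \cite[Chs.~3, 8]{CK}. Their operators and right sides are analytic in $(\theta,k)$, and they are uniquely solvable for every $k>0$. Thus $A$ and $|A|^2$ are real analytic on a connected manifold, and \eqref{all} follows.
\end{proof}

Write $A^\dagger(\theta',\theta)=\overline{A(\theta,\theta')}$. Our scatterers do not absorb energy, so the scattering matrix is unitary. This is the generalized optical theorem \cite{CS,CK}:
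\begin{equation}\label{unit}
A(\theta',\theta)-A^\dagger(\theta',\theta)=2ik\,\big\langle A(\omega,\theta)\overline{A(\omega,\theta')}\big\rangle .
\end{equation}
Both \eqref{unit} and $|A|$ are preserved by $A\mapsto-\bar A$. They are also preserved by multiplication by $e^{i(m(\theta)-m(\theta'))}$ with $m$ real, which we call a gauge transformation. If $A_2$ is a gauge transform of $A_1$, then
\begin{equation}\label{cocycle}
A_2(\theta'',\theta')A_2(\theta',\theta)A_1(\theta'',\theta)=A_1(\theta'',\theta')A_1(\theta',\theta)A_2(\theta'',\theta).
\end{equation}

The next lemma extends the uniqueness argument of \cite{Ne,Ma} to amplitudes without symmetry.

\begin{lemma}\label{lem22}
There is an absolute constant $\delta>0$ with the following property. Let $k>0$, and let $A_1,A_2$ be continuous solutions of \eqref{unit} with $|A_1|=|A_2|$. Suppose that $|A_j/a_j-1|\le\delta$ on $\Sp\times\Sp$, where $a_1,a_2$ are nonzero real numbers of the same sign. Then $A_2$ is a gauge transform of $A_1$.
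\end{lemma}

\begin{proof}
All constants in this proof are absolute. Put $A=A_1$ and $\varepsilon=k|a_1|$. Taking $\theta'=\theta$ in \eqref{unit} gives $\varepsilon(1-\delta)^2\le\delta$, so we may assume $\varepsilon\le1$.

We have $A_2=e^{i\phi}A$ with $\phi$ real, continuous and $|\phi|\le C\delta$. Write $\phi=s+p$, where $s$ is symmetric and $p$ is antisymmetric in $(\theta',\theta)$. The function $m(\theta)=\langle p(\omega,\theta)\rangle$ has mean zero. After the gauge transformation that subtracts $m(\theta)-m(\theta')$ from $p$, we therefore have
\begin{equation}\label{norm}
\langle p(\omega,\theta)\rangle=0\quad\text{for all }\theta .
\end{equation}
Let $\sigma=\max|s|$ and $\tau=\max|p|$. Both are at most $C\delta$. We will show that they vanish.

Divide \eqref{unit} for $A_2$ by $e^{ip(\theta',\theta)}$ and subtract \eqref{unit} for $A$. This gives
\[
(e^{is}-1)A-(e^{-is}-1)A^\dagger=2ik\,\big\langle A(\omega,\theta)\overline{A(\omega,\theta')}\,(e^{i\Theta}-1)\big\rangle,
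\]
where $\Theta=\phi(\omega,\theta)-\phi(\omega,\theta')-p(\theta',\theta)$, so that $|\Theta|\le2\sigma+3\tau$. Dividing by $2ia_1$, we find
\begin{equation}\label{key}
\big|\,s-ika_1\langle\Theta\rangle\,\big|\le C\delta\sigma+C\varepsilon\delta(\sigma+\tau).
\end{equation}
Both $s$ and $\langle\Theta\rangle$ are real. For small $\delta$, the real part of \eqref{key} gives $\sigma\le C\varepsilon\delta\tau$. The right side of \eqref{key} is then at most $C\varepsilon\delta\tau$. Taking the imaginary part and dividing by $\varepsilon$, we get $|\langle\Theta\rangle|\le C\delta\tau$.

By \eqref{norm},
\[
\langle\Theta\rangle=\langle s(\omega,\theta)\rangle-\langle s(\omega,\theta')\rangle-p(\theta',\theta).
\]
Hence $\tau\le2\sigma+C\delta\tau\le C\delta\tau$. For small $\delta$ this forces $\tau=0$, and then $\sigma=0$.
\end{proof}

We will also continue in the directions. Let
\[
Q=\{\theta\in\C^3:\theta\cdot\theta=1\},\qquad \cC=\{\zeta\in\C^3\setminus\{0\}:\zeta\cdot\zeta=0\}.
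\]
These are connected complex surfaces. The surface $Q$ retracts onto $\Sp$, so it is simply connected. A holomorphic function on $Q$ that vanishes on $\Sp$ is zero. For media and obstacles, $A(\cdot,\cdot,k)$ extends holomorphically to $Q\times Q$, and \eqref{cocycle} extends from $\Sp^3$ to $Q^3$.

\section{Proof of uniqueness for media}\label{sec3}

The map $(\zeta',\zeta)\mapsto\xi=\zeta'-\zeta$ from $\cC\times\cC$ to $\C^3$ is a submersion wherever $\xi\cdot\xi=-2\zeta\cdot\zeta'\ne0$. So a meromorphic function of $\xi$ is determined by its pullback to $\cC\times\cC$. We first show how to recognize a translation.

\begin{lemma}\label{lem31}
Let $U$ be meromorphic on $\C^3$, with $|U|=1$ almost everywhere on $\R^3$. Suppose that $U(\zeta'-\zeta)=\psi(\zeta)/\psi(\zeta')$ on $\cC\times\cC$ for a nonzero meromorphic function $\psi$ on $\cC$. Then $U(\xi)=e^{-ib\cdot\xi}$ for some $b\in\R^3$.
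\end{lemma}

\begin{proof}
We work near a pair with $\zeta\cdot\zeta'\ne0$ at which all three functions are holomorphic and nonzero. Let $\mathcal H$ be the Hessian of $\log U$ at $\xi=\zeta'-\zeta$. The tangent space of $\cC$ at $\zeta$ is $\zeta^\perp$. Differentiating once in $\zeta'$ and once in $\zeta$, we get
\[
\mathcal H[\eta',\eta]=0\quad\text{for }\eta'\in\zeta'^\perp,\ \eta\in\zeta^\perp .
\]
The pairs with the same $\xi$ are $\zeta'=p+\xi/2$, $\zeta=p-\xi/2$, where $p\cdot\xi=0$ and $p\cdot p=-\xi\cdot\xi/4$. The vector $\eta=\xi\times p$ lies in $\zeta^\perp\cap\zeta'^\perp$. As $p$ varies, $\eta$ takes infinitely many directions in the plane $\xi^\perp$. Since $\mathcal H[\eta,\eta]=0$, the form $\mathcal H$ vanishes on $\xi^\perp\times\xi^\perp$.

Now $\mathcal H[\zeta',\eta]=0$ gives $\mathcal H[\xi,\xi^\perp]=0$, and then $\mathcal H[\zeta',\zeta]=0$ gives $\mathcal H[\xi,\xi]=0$. Since $\C^3=\C\xi\oplus\xi^\perp$, we have $\mathcal H=0$ on an open set. Thus $U=ce^{\beta\cdot\xi}$. Taking $\zeta'=\zeta$ gives $c=1$, and $|U|=1$ on $\R^3$ shows that $\beta$ is purely imaginary.
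\end{proof}

Next we expand the data. For small complex $k$ and $\zeta',\zeta\in\C^3$, define
\begin{equation}\label{born}
G(\zeta',\zeta,k)=\int e_{-\zeta'}\,q\,(I-k^2R_0(k)q)^{-1}e_\zeta\,dx=\sum_{n\ge1}k^{2n-2}G_n(\zeta',\zeta,k),
\end{equation}
where $G_n=\int e_{-\zeta'}\,q\,(R_0(k)q)^{n-1}e_\zeta\,dx$. The function $G$ is holomorphic, and
\[
A(\theta',\theta,k)=\frac{k^2}{4\pi}G(k\theta',k\theta,k).
\]
We have $G_1=\hat q(\zeta'-\zeta)$. Put $E(\zeta',\zeta)=G_2(\zeta',\zeta,0)$. Since $q$ is real,
\begin{equation}\label{pos}
E(0,0)=\iint\frac{q(x)q(y)}{4\pi|x-y|}\,dx\,dy>0\quad\text{if }q\ne0 .
\end{equation}
The kernel of $R_0(k)-R_0(-k)$ is $\frac{ik}{2\pi}\langle e^{ik\omega\cdot(x-y)}\rangle$. So the resolvent identity gives the holomorphic form of \eqref{unit}:
\begin{equation}\label{hunit}
G(\zeta',\zeta,k)-G(\zeta',\zeta,-k)=\frac{ik^3}{2\pi}\big\langle G(\zeta',k\omega,-k)\,G(k\omega,\zeta,k)\big\rangle .
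\end{equation}

For any function $F$, let $F^-$ denote $F$ with the signs of all its arguments reversed. For real arguments, $\bar G=G^-$. Given $\zeta\in\cC$, put
\[
\zeta_k=\zeta+\frac{k^2\bar\zeta}{2|\zeta|^2}.
\]
Then $\zeta_k\cdot\zeta_k=k^2$, and $\zeta_k$ is even in $k$. For $\zeta',\zeta\in\c C$ define
\[
\mathcal I(k)=G(\zeta'_k,\zeta_k,k)\,G^-(\zeta'_k,\zeta_k,k).
\]
For small $k>0$, this is a value of the holomorphic extension of $16\pi^2k^{-4}|A|^2$ to $Q\times Q$. By Lemma~\ref{lem21}, the data therefore determine the Taylor series of $\mathcal I$ at $k=0$.

Now we prove Theorem~\ref{thm1}.

\begin{proof}
From $\mathcal I(0)$ we get
\begin{equation}\label{mod}
\hat q_1\hat q_1^-=\hat q_2\hat q_2^-\quad\text{on }\C^3 .
\end{equation}
In particular $|\hat q_1|=|\hat q_2|$ on $\R^3$, and we may assume that both contrasts are nonzero. Let $U=\hat q_2/\hat q_1$, so that $UU^-=1$. It suffices to verify the hypothesis of Lemma~\ref{lem31}.

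\medskip
\emph{Case 1: $\hat q_1(\xi)=O(|\xi|^3)$ as $\xi\to0$.} The same then holds for $\hat q_2$. By \eqref{born},
\[
A_j=\frac{k^4}{4\pi}\big(E_j(0,0)+O(k)\big)
\]
uniformly on $\Sp\times\Sp$. In view of \eqref{pos}, Lemma~\ref{lem22} applies for all small $k>0$. Hence \eqref{cocycle} holds on $Q^3$. Evaluate it at $(\zeta''_k/k,\zeta'_k/k,\zeta_k/k)$, divide by $k^6$, and let $k\to0$. This gives
\[
U(\zeta''-\zeta')\,U(\zeta'-\zeta)=U(\zeta''-\zeta)\quad\text{on }\cC^3 .
\]
Fixing a generic $\zeta''$, we may take $\psi(\zeta)=U(\zeta''-\zeta)$.

\medskip
\emph{Case 2: $\hat q_1(\xi)$ is not $O(|\xi|^3)$.} Write $\hat q_j=(\xi\cdot\xi)^rg_j$, where $g_j$ is entire and does not vanish identically on $\cC$. By \eqref{mod}, the integer $r$ is the same for $j=1,2$, and $g_1g_1^-=g_2g_2^-$. In the present case,
\begin{equation}\label{cases}
\text{either }r=0,\qquad\text{or }r=1\text{ and }g_1(0)\ne0 .
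\end{equation}

We drop the index $j$ for a moment. Since $(k\omega-\zeta_k)\cdot(k\omega-\zeta_k)=-2k\,\omega\cdot\zeta+O(k^2)$ and $r\le1$, formula \eqref{born} gives
\begin{align*}
G(k\omega,\zeta_k,k)&=(-2k\,\omega\cdot\zeta)^r g(-\zeta)+O(k^{r+1}),\\
G(\zeta'_k,k\omega,-k)&=(-2k\,\omega\cdot\zeta')^r g(\zeta')+O(k^{r+1}).
\end{align*}
With $\xi=\zeta'-\zeta$, we have $4\langle(\omega\cdot\zeta)(\omega\cdot\zeta')\rangle=-\frac23\,\xi\cdot\xi$. By \eqref{hunit}, the part of $G(\zeta'_k,\zeta_k,k)$ that is odd in $k$ equals
\[
c_r\,k^{3+2r}(\xi\cdot\xi)^r g(\zeta')g(-\zeta)+O(k^{4+2r}),\qquad c_r=\frac{i}{4\pi}\Big(-\frac23\Big)^r .
\]
Consequently the odd part of $\mathcal I(k)$ is
\[
c_r\,k^{3+2r}(\xi\cdot\xi)^{2r}(T-T^-)+O(k^{4+2r}),\qquad T(\zeta',\zeta)=g(\zeta')\,g(-\zeta)\,g(\zeta-\zeta').
\]
Thus $T_1-T_1^-=T_2-T_2^-$ on $\cC\times\cC$. From $g_1g_1^-=g_2g_2^-$ we also have $T_1T_1^-=T_2T_2^-$. Together these give
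\[
(T_2-T_1)(T_2+T_1^-)=0 .
\]
Since $\cC\times\cC$ is connected, one of the two factors vanishes identically.

If $T_2=T_1$, then $U(\zeta'-\zeta)=U(\zeta')/U(\zeta)$. Here $U=g_2/g_1$ restricts to a nonzero meromorphic function on $\cC$. So Lemma~\ref{lem31} applies, and we are done.

It remains to exclude the possibility that $T_2=-T_1^-$ and $T_2\ne T_1$. Write $q=q_1$ and $T=T_1$, so that
\begin{equation}\label{Teven}
T+T^-\not\equiv0 .
\end{equation}
The triple product of the contrast $-q(-x)$ is $-T^-$. Applying Lemma~\ref{lem31} to this contrast and $q_2$, we see that $q_2(x)=-q(-x)$ after a translation. By \eqref{born}, the function $\mathcal I$ of this contrast is $\mathcal I_{-q}(-k)$. Therefore
\begin{equation}\label{flip}
\mathcal I_q(k)=\mathcal I_{-q}(-k).
\end{equation}

Write $\mathcal I_q=\sum_{n\ge2}k^{2n-4}J_n(k)$, where $J_n=\sum_{l=1}^{n-1}G_lG_{n-l}^-$ is evaluated at $(\zeta'_k,\zeta_k,k)$. Then $J_n$ is homogeneous of degree $n$ in $q$, and $J_2$ is even in $k$. The lowest even and odd powers of $k$ in \eqref{flip} give
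\[
J_3(0)=0,\qquad J_4'(0)=0 .
\]

The first equation reads $G_1E^-+G_1^-E=0$. Divide it by $(\xi\cdot\xi)^r$ and let $\zeta',\zeta\to0$. By \eqref{pos} we get $g_1(0)=0$. In view of \eqref{cases}, this means that $r=0$ and $\hat q(0)=0$. Introduce the meromorphic functions
\[
h=\frac{E}{G_1},\qquad f=\frac{E(\zeta',0)}{\hat q(\zeta')}+\frac{E(0,\zeta)}{\hat q(-\zeta)}
\]
on $\cC\times\cC$. The first equation, together with its limits as $\zeta\to0$ and as $\zeta'\to0$, says that $h^-=-h$ and $f^-=-f$.

The operator $\partial_kR_0(0)$ has the constant kernel $i/(4\pi)$. So, with $\Lambda=\hat q(\zeta')\hat q(-\zeta)$, we have at $k=0$
\[
\partial_kG_2=\frac{i}{4\pi}\Lambda,\qquad \partial_kG_3=\frac{i}{4\pi}\Lambda f .
\]
Since $T=\Lambda G_1^-$, the second equation becomes
\[
0=\Lambda fG_1^--\Lambda^-f^-G_1+\Lambda E^--\Lambda^-E=(T+T^-)(f-h).
\]
By \eqref{Teven}, $E(\zeta',\zeta)=\hat q(\zeta'-\zeta)f(\zeta',\zeta)$. Take $\zeta'=\zeta$ with $\hat q(\zeta)\hat q(-\zeta)\ne0$. Then $E(\zeta,\zeta)=0$, because $\hat q(0)=0$. Such $\zeta$ are dense in $\cC$, so $E(0,0)=0$. This contradicts \eqref{pos}.
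\end{proof}

\section{Proof of uniqueness for obstacles}\label{sec4}

We first show that, for obstacles, a gauge transformation can only be a translation.

\begin{lemma}\label{lem41}
Let $D_1,D_2$ be obstacles of the same type. If $|A_1|=|A_2|$ and \eqref{cocycle} hold at one $k>0$, then $D_2$ is a translate of $D_1$.
\end{lemma}

\begin{proof}
Layer potential representations show that $A_j$ is holomorphic on $Q\times Q$ and is bounded by $Ce^{C(|\theta'|+|\theta|)}$. For $\theta\in Q$, the function $A_j(\cdot,\theta)$ is the far field produced by the incident solution $e_{k\theta}$. It cannot vanish identically. Otherwise Rellich's lemma would force $e_{k\theta}$ itself to satisfy the boundary condition. But $e_{k\theta}$ has no zeros, and $\theta\cdot\nu$ cannot vanish on all of $\partial D_j$, since $\nu$ takes every direction.

Choose $\theta_0\in\Sp$ such that $A_j(\theta_0,\cdot)\not\equiv0$ for $j=1,2$, and put $\psi=A_2(\theta_0,\cdot)/A_1(\theta_0,\cdot)$. By \eqref{cocycle},
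\begin{equation}\label{psi}
\psi(\theta')A_2(\theta',\theta)=\psi(\theta)A_1(\theta',\theta).
\end{equation}
Given $\theta\in Q$, we can choose $\theta'$ so that $\psi(\theta')$ is finite and nonzero and $A_1(\theta',\theta)A_2(\theta',\theta)\ne0$. Hence $\psi$ is holomorphic and has no zeros. As $Q$ is simply connected, $\psi=e^\ell$ with $\ell$ holomorphic.

On any complex line contained in $Q$, \eqref{psi} represents $\psi$ as a quotient of entire functions of exponential type. By Hadamard's factorization theorem, $\ell$ is affine on that line. Consider the parametrization
\[
\theta(z,w)=\frac{(1-zw,\ i(1+zw),\ z+w)}{z-w},\qquad z\ne w,
\]
of an open subset of $Q$. When either variable is fixed, $\theta$ is an affine function of $1/(z-w)$. So $(z-w)\ell$ is affine in $z$ and in $w$ separately, and it is a linear combination of $1,z,w,zw$. This means that $\ell(\theta)=c+\beta\cdot\theta$.

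Thus $A_2=e^{\beta\cdot(\theta-\theta')}A_1$, and $|A_1|=|A_2|$ gives $\beta=ikb$ with $b\in\R^3$. The obstacles $D_2$ and $D_1+b$ have the same amplitude for all directions at the wave number $k$. They coincide by the theorems of Schiffer and of Kirsch and Kress, which state that this amplitude determines a sound-soft, respectively sound-hard, obstacle \cite{KK}, \cite[Ch.~5]{CK}.
\end{proof}

Low frequency expansions for obstacles are classical \cite{DK}. In the sound-soft case we need a remainder that is uniform in the shape.

\begin{lemma}\label{lem42}
There are absolute constants $c,C>0$ with the following property. If a sound-soft obstacle $D$ lies in $\{|x|\le R\}$ and $kR\le c$, then
\[
|A+a_D|\le CkR\,a_D,
\]
where $a_D>0$ is the capacity of $D$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $S_k$ be the single layer potential. Give $X=H^{-1/2}(\partial D)$ the norm $\|\nabla S_0\varphi\|_{L^2(\R^3)}$. Then $S_0:X\to X'$ is an isometric isomorphism. For $f\in\dot H^1(\R^3)$,
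\begin{equation}\label{dual}
\int_{\partial D}\varphi f\,ds=\int\nabla S_0\varphi\cdot\nabla f\,dx,\qquad\text{so that}\quad\|f\|_{X'}\le\|\nabla f\|_{L^2}.
\end{equation}
Let $h$ be the equilibrium potential, which equals $1$ on $D$. Then
\[
4\pi a_D=\|\nabla h\|_{L^2}^2=\|1\|_{X'}^2=\int_{\partial D}S_0^{-1}1\,ds .
\]

Fix a smooth function $\chi$ that is supported in $\{|x|<2\}$ and equals $1$ on $\{|x|\le1\}$. The function $e_{k\theta}-1$ has the same trace as $\chi(e_{k\theta}-1)h$. By Hardy's inequality,
\[
\|e_{k\theta}-1\|_{X'}\le Ck\big(\|\nabla h\|_{L^2}+\|h\|_{L^2(|x|<2)}\big)\le Ck\|1\|_{X'} .
\]
The kernel $\chi(x)\chi(y)(e^{ik|x-y|}-1)/(4\pi|x-y|)$ has mixed second derivatives bounded by $Ck/|x-y|$. Using \eqref{dual} in both variables, we get $\|S_k-S_0\|_{X\to X'}\le Ck$. The claim follows by a Neumann series from
\[
A=-\frac1{4\pi}\int_{\partial D}e_{-k\theta'}\,S_k^{-1}e_{k\theta}\,ds .\qedhere
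\]
\end{proof}

The amplitude of a sound-hard obstacle is not nearly constant at low frequency, and Lemma~\ref{lem22} does not apply. The next two lemmas take its place.

\begin{lemma}\label{lem43}
For a sound-hard obstacle and small $k$, we have a convergent expansion $A=\sum_{n\ge2}(ik)^nA^{(n)}$, where the $A^{(n)}$ are real polynomials in $(\theta',\theta)$. Moreover,
\begin{equation}\label{B}
A=k^2B+O(k^3),\qquad B(\theta',\theta)=\theta'\cdot P\theta-\beta,
\end{equation}
where $\beta>0$ and the real symmetric matrix $P-\beta I$ is positive definite.
\end{lemma}

\begin{proof}
The scattered field is $S_k\varphi$, where $(\frac12-K_k')\varphi=\partial_\nu e_{k\theta}$ and $K'_k$ is the adjoint double layer operator. The operator $\frac12-K_k'$ is a power series in $ik$ with real coefficients. It is invertible at $k=0$, because the exterior is connected. This gives an expansion of the stated form.

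On $\partial D$ we have $u=1+ik\,\theta\cdot(y+w(y))+O(k^2)$. Here $w_j$ is the decaying exterior harmonic function with $\partial_\nu w_j=-\nu_j$. Insert this in
\[
A=\frac1{4\pi}\int_{\partial D}u\,\partial_\nu e_{-k\theta'}\,ds .
\]
The terms of order $1$ and $k$ vanish. We obtain \eqref{B} with $4\pi\beta=|D|$ and
\[
4\pi(P-\beta I)_{jl}=\int_{\R^3\setminus\bar D}\nabla w_j\cdot\nabla w_l\,dx .
\]
This Gram matrix is positive definite, since the $\nu_j$ are linearly independent.
\end{proof}

With $B$ as in \eqref{B}, put
\[
B_*(\theta',\theta)=\langle B(\omega,\theta)B(\omega,\theta')\rangle=\beta^2+\tfrac13\,\theta'\cdot P^2\theta .
\]
Let $\mathcal L$ be the space of sums of a polynomial that is affine in $\theta'$ and a polynomial that is affine in $\theta$.

\begin{lemma}\label{lem44}
Let $\psi$ be a real antisymmetric polynomial on $\Sp\times\Sp$. If $B_*\psi=B\chi$ for some $\chi\in\mathcal L$, then $\psi=(m(\theta)-m(\theta'))B$ for a real polynomial $m$.
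\end{lemma}

\begin{proof}
We first check that $\{B=B_*=0\}$ has codimension at least two in $Q\times Q$. For fixed $\theta\in Q$, the two equations define planes in $\theta'$. These planes are distinct, because $P^2\theta=-3\beta P\theta$ is impossible. So they meet $Q$ in a finite set, unless the first plane contains a line lying in $Q$.

Such a line has the form $\theta_*+t\eta$, where $\theta_*\in Q$ and $\eta^\perp=\operatorname{span}(\theta_*,\eta)$. If it lies in the first plane, then $P\theta\in\beta\theta_*+\C\eta$, and so $P\theta\cdot P\theta=\beta^2$. This equation fails for real $\theta$, so it holds at most on a curve in $Q$. The claim on the codimension follows.

The rational function $\phi=\psi/B=\chi/B_*$ is thus regular outside a set of codimension two in the smooth affine variety $Q\times Q$. Hence it is a polynomial, which is real and antisymmetric.

Expand $\phi$ in products of spherical harmonics of degrees $(l',l)$. The terms with $l'l=0$ add up to $m(\theta)-m(\theta')$. Let $\phi_1$ be the sum of the remaining terms. Then $\phi_1B_*\in\mathcal L$.

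Suppose that $\phi_1\ne0$, and let $Y$ be a nonzero component of $\phi_1$ with $l'+l$ maximal. Regard $Y$ as a polynomial in $(x',x)$ that is homogeneous and harmonic in each variable. The $(l'+1,l+1)$ component of $\phi_1B_*$ differs from $\frac13Y\,(x'\cdot P^2x)$ by multiples of $x'\cdot x'$ and $x\cdot x$. Neither factor of this product vanishes identically on $\cC\times\cC$, so that component is nonzero. But $l'+1,l+1\ge2$, and elements of $\mathcal L$ have no such components. Therefore $\phi_1=0$.
\end{proof}

We can now prove Theorem~\ref{thm2}.

\begin{proof}
For (b), translate each obstacle so that it contains the origin. By analyticity, $|A_1|=|A_2|$ on all of $\Sp\times\Sp$. If $c_0$ is small, Lemma~\ref{lem42} shows that Lemma~\ref{lem22} applies. The conclusion follows from Lemma~\ref{lem41}.

For (a), we have \eqref{all}. As $k\to0$, $|A|$ has a positive limit for a sound-soft obstacle and tends to zero for a sound-hard one. So the two types agree. The sound-soft case follows from (b).

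Let both obstacles be sound-hard. Their leading coefficients satisfy $B_1^2=B_2^2$, and both have negative mean. Hence $B_1=B_2=:B$.

Consider the formal series of the form given in Lemma~\ref{lem43} that satisfy \eqref{unit}. This class and the series $A\bar A$ are preserved by the formal gauge transformations
\[
A\mapsto e^{ik^j(m(\theta)-m(\theta'))}A,\qquad j\text{ odd},\quad m\text{ a real polynomial}.
\]
We claim that, for each $j\ge1$, finitely many such transformations take $A_2$ to a series $\tilde A$ with $\tilde A-A_1=O(k^{j+2})$. This holds for $j=1$. Assume that it holds for $j$.

If $j$ is even, then $\tilde A-A_1=k^{j+2}\psi+O(k^{j+3})$ with $\psi$ real. Equality of the moduli gives $B\psi=0$, so $\psi=0$.

If $j$ is odd, then $\tilde A-A_1=ik^{j+2}\psi+O(k^{j+3})$ with $\psi$ real. The terms of order $k^{j+2}$ in \eqref{unit} show that $\psi$ is antisymmetric. For a series $A$ in our class, put
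\[
H=\tfrac12(A+A^\dagger),\qquad N=\big\langle A(\omega,\theta)\overline{A(\omega,\theta')}\big\rangle .
\]
By \eqref{unit},
\[
|A(\theta',\theta)|^2-|A(\theta,\theta')|^2=\Re\big[(A-A^\dagger)\overline{(A+A^\dagger)}\big]=-4k\,\Im(N\bar H).
\]
So $\Im(N\bar H)$ is the same for $\tilde A$ and $A_1$. We have $H_1=k^2B+O(k^3)$ and $N_1=k^4B_*+O(k^5)$, while
\[
\tilde H-H_1=ik^{j+2}\psi+O(k^{j+3}),\qquad \tilde N-N_1=ik^{j+4}\chi+O(k^{j+5}).
\]
Here
\[
\chi=\big\langle\psi(\omega,\theta)B(\omega,\theta')-B(\omega,\theta)\psi(\omega,\theta')\big\rangle\in\mathcal L .
\]
Comparing the coefficients of $k^{j+6}$ in $\Im(N\bar H)$ gives $B\chi=B_*\psi$. By Lemma~\ref{lem44}, one more gauge transformation removes $\psi$. This proves the claim.

A gauge transformation of $A_2$ multiplies the difference of the two sides of \eqref{cocycle} by an invertible series. So this difference vanishes to infinite order at $k=0$. It is analytic in $k$, and hence \eqref{cocycle} holds for small $k>0$. Lemma~\ref{lem41} completes the proof.
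\end{proof}

\section{Proof of uniqueness for potentials}\label{sec5}

For potentials we find the phase at low frequency and then continue the result to high frequency. By \eqref{AV} and \eqref{agmon},
\begin{equation}\label{bornV}
A(\theta',\theta,k)=-\frac1{4\pi}\hat V\big(k(\theta'-\theta)\big)+O(k^{-1}),\qquad k\to\infty,
\end{equation}
uniformly on $\Sp\times\Sp$. The following lemma will exclude the alternative $A\mapsto-\bar A$.

\begin{lemma}\label{lem51}
Let $V$ satisfy \eqref{decay}, and put $F_V(k)=\langle A(\omega,\omega,k)\rangle$. If $\Re(F_V+F_{-V})=0$ for all $k>0$, then $V=0$.
\end{lemma}

\begin{proof}
Expand \eqref{AV} in a Neumann series for large $k$. The terms that are odd in $V$ cancel in $F_V+F_{-V}$. By \eqref{agmon},
\[
F_V+F_{-V}=\frac1{2\pi}\iint V(x)V(y)\,\frac{e^{ik|x-y|}}{4\pi|x-y|}\,\frac{\sin k|x-y|}{k|x-y|}\,dx\,dy+O(k^{-3}).
\]
Let $\rho(r)=\langle\int V(x)V(x+r\omega)\,dx\rangle$. This function is continuous and decays exponentially. Taking real parts, we get
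\[
\frac1{4\pi k}\int_0^\infty\rho(r)\sin2kr\,dr=O(k^{-3}).
\]
So the odd extension of $\rho$ has an integrable Fourier transform, and it agrees almost everywhere with a continuous function. Hence $\|V\|_{L^2}^2=\rho(0)=0$.
\end{proof}

Finally we prove Theorem~\ref{thm3}.

\begin{proof}
Let $a\ne0$ be the scattering length of $V_1$. By \eqref{AV} and the analytic Fredholm theorem, $A_2$ is meromorphic near $k=0$ with values in $C(\Sp\times\Sp)$. By \eqref{all} it is bounded as $k\to0^+$, so it is holomorphic at $0$. For real $k$ we have $\overline{A_2(\cdot,\cdot,k)}=A_2(\cdot,\cdot,-k)$. Thus $A_2(\cdot,\cdot,0)$ is real and continuous, with modulus $|a|$. It is therefore the constant $-a$ or the constant $a$.

Suppose first that it is $-a$. Lemma~\ref{lem22} gives \eqref{cocycle} for small $k>0$. By Lemma~\ref{lem21}, \eqref{cocycle} then holds for all $k>0$.

Let $\xi,\eta\in\R^3$ be linearly independent. For large $k$, the triangle with vertices $0,\xi,\xi+\eta$ can be inscribed in a sphere of radius $k$. So there are directions with $k(\theta'-\theta)=\xi$ and $k(\theta''-\theta')=\eta$. Letting $k\to\infty$ and using \eqref{bornV}, we obtain
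\[
|\hat V_1|=|\hat V_2|,\qquad \hat V_2(\eta)\hat V_2(\xi)\hat V_1(\xi+\eta)=\hat V_1(\eta)\hat V_1(\xi)\hat V_2(\xi+\eta).
\]
The functions $\hat V_j$ are real analytic and not identically zero. On a dense open set, $U=\hat V_2/\hat V_1$ is smooth, has modulus one, and satisfies $U(\xi+\eta)=U(\xi)U(\eta)$. Differentiating in $\eta$ shows that $\nabla U/U$ is constant. By analyticity, $\hat V_2=e^{-ib\cdot\xi}\hat V_1$ for some $b\in\R^3$. This is the assertion.

Suppose now that $A_2(\cdot,\cdot,0)=a$. Then Lemma~\ref{lem22} applies to $-\bar A_1$ and $A_2$. The same argument, with $\hat V_1$ replaced by $-\overline{\hat V_1}$, gives $V_2(x)=-V_1(b-x)$.

Gauge transformations do not change the diagonal. Hence $A_2(\theta,\theta,k)=-\overline{A_1(\theta,\theta,k)}$ for small $k>0$, and by analyticity for all $k>0$. The function $F_V$ is unchanged when $V$ is translated or replaced by $V(-x)$. Therefore
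\[
F_{-V_1}=F_{V_2}=-\overline{F_{V_1}} .
\]
Lemma~\ref{lem51} gives $V_1=0$, which contradicts $a\ne0$.
\end{proof}

\section{Conclusion and discussion}\label{sec6}

We have shown that differential cross sections on any band of wave numbers determine a lossless acoustic medium, or a sound-soft or sound-hard obstacle, up to translation. The interval enters only through analytic continuation. It can be replaced by any set of wave numbers with an accumulation point in $(0,\infty)$.

For potentials our result is not complete. It leaves out the cases where the scattering length vanishes or where zero is an eigenvalue or a resonance. For media, the corresponding degeneracy was overcome by the positivity \eqref{pos}, and we have no substitute for it. Note also that the second alternative in Section~\ref{sec5} cannot be excluded by unitarity alone. Point interactions with opposite scattering lengths have the amplitudes $-a/(1+ika)$ and $a/(1-ika)$, whose moduli agree for all real $k$.

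Theorem~\ref{thm2}(b) treats one wave number only for small sound-soft obstacles, and uniqueness at one arbitrary wave number remains open. Our proofs use in an essential way that no energy is absorbed, and they give no stability estimate. It would be of interest to treat absorbing media and the Maxwell system, and to learn whether the stability improves as the band grows, as it does for the source problem in \cite{IW}.

\end{document}
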